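# Perfect matchings in hypergraphs with given independence number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p$ be the smallest prime factor of $k\ge3$. Han proved that a $k$-graph on $n\in k\mathbb N$ vertices with independence number at most $n/p$ and minimum codegree at least $(1/p+o(1))n$ has a perfect matching. We strengthen this in two ways. First, for every $\ell$ and every $a\in(0,1]$, we give a formula for the asymptotic minimum $\ell$-degree threshold for perfect matchings in $k$-graphs with independence number at most $an$. We evaluate it in closed form in many cases, including all $\ell\ge k/2$ and vertex degree in 3-graphs. Second, we show that codegree at least $\max\{n/p,\alpha(H)+1\}-k+2$ forces a perfect matching when $n$ is large. For odd $k$, neither term of this maximum can be lowered.

## 1. Introduction

Throughout, $k\ge3$, $1\le \ell<k$, $r=k-\ell$, and $p$ is the smallest prime factor of $k$. For a $k$-graph $H$ on an $n$-element set $V$, let $\alpha(H)$ be the largest size of a set containing no edge. Let $\delta_\ell(H)$ be the least number of edges containing an $\ell$-set, and put
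$$\bar\delta(H)=r!\,\delta_\ell(H)/n^r .$$
For $0<a\le1$, let $\tau_{k,\ell}(a)$ be the infimum of all $\delta$ such that, for all large $n\in k\mathbb N$, every $n$-vertex $k$-graph with $\alpha(H)\le an$ and $\bar\delta(H)\ge\delta$ has a perfect matching.

### Previous results

Without a condition on $\alpha(H)$, the problem is now solved. Rödl, Ruciński and Szemerédi [16] found the exact codegree threshold, which is $n/2-O(1)$. The reduction of Alon, Frankl, Huang, Rödl, Ruciński and Sudakov [2], together with the recent proof of Feige's inequality by Fu et al. [4] and independently by Nie and Wei (see [14]), gives
$$\tau_{k,\ell}(1)=\max\{1/2,\ 1-(1-1/k)^r\}.$$
Han, Lu, Wang and Yuan [8] obtained the exact version.

With a condition on $\alpha(H)$, the best result we know is the following.

**Theorem (Han [6, Theorem 1.2]).** *Let $\gamma>0$ and let $n\in k\mathbb N$ be large. If $\alpha(H)\le n/p$ and $\delta_{k-1}(H)\ge(1/p+\gamma)n$, then $H$ has a perfect matching.*

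Together with a construction of Mycroft [15], this gives $\tau_{k,k-1}(a)=1/p$ for $a\le1/p$. Han, Im, Kim and Yang [7] obtained perfect matchings under a vertex degree condition, but they assume that $H$ has no large $k$-partite hole. That hypothesis is stronger than small independence number and excludes the extremal examples below.

### New results

For a random variable $X$, let $\Sigma_j$ be the sum of $j$ independent copies of $X$. Write $\ell A$ for the $\ell$-fold sumset $A+\dots+A$. We define three quantities, each depending on $k$ and $\ell$.

* Let $\theta$ be the supremum of $\min_{s\in\ell A}\Pr[\Sigma_r=-s]$ over all primes $q\mid k$ and all nonconstant $\mathbb Z_q$-valued $X$, where $A$ is the support of $X$.
* Let $\pi(a)=\frac12\big(1-(1-2a)^r\big)$ for $a\le\frac12$, and $\pi(a)=\frac12$ for $a\ge\frac12$.
* Let $\sigma(a)$ be the supremum of $\Pr[\Sigma_r\ge\ell]$ over all real $X$ with finite support such that
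$$X\ge-1,\qquad \mathbb EX<0,\qquad \Pr[X<0]\le a. \tag{1}$$

**Theorem 1.** *For all $k\ge3$, $1\le\ell<k$ and $0<a\le1$,*
$$\tau_{k,\ell}(a)=\max\{\theta,\ \pi(a),\ \sigma(a)\}.$$

We do not have closed forms for $\theta$ and $\sigma$ for all parameters, but the maximum can be evaluated in wide ranges.

**Corollary 2.**

(a) *If $\ell\ge k/2$, or if $k$ is composite and $\ell>k/3$, then $\tau_{k,\ell}(a)=\max\{1/p,\pi(a)\}$ for every $a$.*

(b) *If $\ell\ge p-1$ and $a\le \frac1{p(k-\ell)}$, then $\tau_{k,\ell}(a)=1/p$.*

(c) *For vertex degree in 3-graphs,*
$$\tau_{3,1}(a)=\begin{cases}1/3,&0<a\le(3-\sqrt3)/6,\\ 2a(1-a),&(3-\sqrt3)/6\le a\le 1/2,\\ 1/2,&1/2\le a\le2-\sqrt2,\\ a-a^2/4,&2-\sqrt2\le a\le2/3,\\ 5/9,&2/3\le a\le1.\end{cases}$$

(d) *For all $k$ and $a$ we have $\tau_{k,1}(a)\ge1/(2e)$. Thus the conclusion of (b) fails when $\ell=1$ and $p\ge7$.*

Han's theorem is the case $\ell=k-1$ of (b). For codegree we also remove the error term.

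**Theorem 3.** *Let $k\ge3$ and let $n\in k\mathbb N$ be sufficiently large. Every $n$-vertex $k$-graph $H$ with*
$$\delta_{k-1}(H)\ge\max\{n/p,\ \alpha(H)+1\}-k+2$$
*has a perfect matching.*

*Moreover, let $k$ be odd. Then $\max\{n/p,s+1\}-k+2$ is exactly the least codegree that forces a perfect matching subject to $\alpha(H)\le s$, for every integer $s$ with $pk\le s<n/p$ and every odd $s$ with $n/p\le s<n/2$.*

In particular, $(1/p+\gamma)n$ in Han's theorem can be replaced by $n/p-k+3$.

### Method

The main difficulty in Theorem 1 is that the edges supplied by the bound on $\alpha(H)$ may be very sparse. The regularity lemma does not see them, and matchings made of them cannot be averaged. We handle this by constructing nearly maximal matchings that vary slowly with a fractional cover (Lemma 4), and then applying Brouwer's theorem.

Lemma 4 is in the spirit of Aharoni and Haxell [1], and the fixed point step is the standard argument for variational inequalities [10]. The translation of fractional covers into random variables comes from [2]. Our absorbing argument uses the lattices of Keevash and Mycroft [12], the reachability method of Lo and Markström [13], and Han's lattice-based absorption [5]. As in [9], we use many disjoint edges of a given type rather than a positive density of them.

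### Conventions

For a function $f$ on $V$, write $f(S)=\sum_{v\in S}f(v)$. Write $S+v=S\cup\{v\}$, and for a $(k-1)$-set $T$ let $N(T)=\{v:T+v\in E(H)\}$. The notation $x\ll y$ means that $x$ is sufficiently small in terms of $y$. We use three simple facts.

* $\bar\delta(H)$ is the minimum, over $\ell$-sets $S$, of the probability that $S$ and $r$ independent uniform vertices form an edge. Hence $\bar\delta(H-Y)\ge\bar\delta(H)-r|Y|/n$.
* By double counting, $\delta_1(H)\ge\bar\delta(H)\binom{n-1}{k-1}$.
* The functions $\pi$ and $\sigma$ are nondecreasing and continuous on $(0,\infty)$. Indeed, for $a<a'$, replacing $X$ by $0$ with probability $1-a/a'$ gives $\sigma(a)\ge(a/a')^r\sigma(a')$.

## 2. Constructions

### The lower bound in Theorem 1

*Zero-sum barriers* (compare [15]). Let $q$ and $X$ be as in the definition of $\theta$. Choose a map $f$ from $V$ to the support of $X$ with $|f^{-1}(g)|=\Pr[X=g]n+O(1)$. By changing one value if necessary, we may assume $f(V)\ne0$. Let the edges be the $k$-sets $e$ with $f(e)=0$. There is no perfect matching. Since $q\mid k$, every fibre is complete, so $\alpha(H)\le q(k-1)$. Finally, $\bar\delta(H)=\min_{s\in\ell A}\Pr[\Sigma_r=-s]+o(1)$.

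*Parity barriers.* Let $b=\min\{a,1/2\}$, and take a set $B$ of odd size with $bn-k-2\le|B|\le bn-k$. Let the edges be the $k$-sets meeting $B$ in an even number of vertices. There is no perfect matching. Since $V\setminus B$ is complete, $\alpha(H)\le an$. The normalised degrees of $\ell$-sets are $\frac12(1\pm(1-2b)^r)+o(1)$, so $\bar\delta(H)=\pi(a)+o(1)$.

*Space barriers.* Let $X$ satisfy (1), with $\Pr[\Sigma_r\ge\ell]>0$. Choose a map $w$ from $V$ to the support of $X$ with $|w^{-1}(x)|=\Pr[X=x]n+O(1)$ and with at most $an-k$ negative vertices. Let the edges be the $k$-sets $e$ with $w(e)\ge0$. For large $n$ we have $w(V)<0$, so there is no perfect matching. The nonnegative vertices form a complete $k$-graph, so $\alpha(H)\le an$. Every $\ell$-set has weight at least $-\ell$, so $\bar\delta(H)\ge\Pr[\Sigma_r\ge\ell]-o(1)$.

Thus $\tau_{k,\ell}(a)\ge\max\{\theta,\pi(a),\sigma(a)\}$.

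### Sharpness in Theorem 3

Let $k$ be odd. The first example uses a special vertex $x$, a device from [11]. Label the other vertices by elements of $\mathbb Z_p$. Use the label $0$ on $n/p+1$ vertices, each of the labels $1,2$ on $n/p-1$ vertices, and every other label on $n/p$ vertices. Allow $x$ to take either label $1$ or label $2$. A $k$-set is an edge if its labels can sum to zero.

The labels of $V$ sum to $-2$ or $-1$, so there is no perfect matching. Each label is available on at least $n/p$ vertices, so $\delta_{k-1}(H)\ge n/p-k+1$. Also $\alpha(H)\le p(k-1)+1\le pk$.

For the second example, let $s$ be odd with $n/p\le s<n/2$, and take the parity barrier with $|B|=s$. The set $B$ is independent. An independent set with at least $k-1$ vertices in $B$ lies inside $B$, and any other independent set has fewer than $2k$ vertices. Hence $\alpha(H)=s$. The minimum codegree is $\min\{s-k+2,\ n-s-k+1\}=s-k+2$.

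## 3. Almost perfect matchings

**Lemma 4.** *Let $H$ be a $k$-graph, let $K\subset\mathbb R^t$ be bounded, and let $\varepsilon>0$. For each $w\in K$ let $A(w)\subseteq V$ be arbitrary. Then there are $\rho>0$ and matchings $M(w)$, $w\in K$, such that:*

(i) *each edge of $M(w)$ lies in $A(w')$ for some $w'\in K$ with $\|w-w'\|_\infty\le\varepsilon$;*

(ii) *$A(w)\setminus V(M(w))$ contains no matching with more than $k(t+3^t)$ edges;*

(iii) *$|M(w)\triangle M(w')|\le t$ whenever $\|w-w'\|_\infty\le\rho$.*

*Proof.* A *box* is a product of $t$ nondegenerate closed intervals. Call a finite family of boxes, each labelled by an edge of $H$, *admissible* if the following hold.

* Each box has sides at most $\varepsilon$, and its label lies in $A(w')$ for some point $w'\in K$ of the box.
* Distinct boxes that intersect have disjoint labels.
* For each coordinate, all the interval endpoints in that coordinate are distinct.

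Given an admissible family, let $M(w)$ be the set of labels of the boxes containing $w$. This is a matching, and it satisfies (i).

Let $\rho>0$ be smaller than every gap between two endpoints in the same coordinate. If $Q$ is any box with sides at most $\rho$, then each of its intervals contains at most one such endpoint. Consequently:

$(*)$ All but at most $t$ boxes of the family either contain $Q$ or are disjoint from $Q$.

This gives (iii). Call $w\in K$ *bad* if (ii) fails at $w$. We show how to extend the family so that every bad point lies in a new box.

Take a grid of closed cubes of side $\min\{\rho,\varepsilon\}/2$, and keep the finitely many cubes that contain a bad point. Enlarge them slightly so that, in each coordinate, all old and new endpoints are distinct. Each new box then has sides at most $\min\{\rho,\varepsilon\}$ and meets fewer than $3^t$ other new boxes.

Label the new boxes one at a time. For a new box $Q$, choose a bad point $w\in Q$. By $(*)$, at most $t$ old boxes meet $Q$ without containing $w$. Their labels, together with the labels already given to new boxes meeting $Q$, cover at most $k(t+3^t)$ vertices. Since $w$ is bad, some edge in $A(w)\setminus V(M(w))$ avoids these vertices. Use it as the label of $Q$. The extended family is admissible.

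Start with the empty family and repeat this procedure, choosing $\rho$ anew after each round. The matchings only grow. So a point that is bad after $j$ rounds was bad in all earlier rounds, and has $|M(w)|\ge j$. Hence no point is bad after $n$ rounds. ∎

**Proposition 5.** *Let $a,\gamma,\eta>0$ and let $n$ be large. If $\alpha(H)\le an$ and $\bar\delta(H)\ge\sigma(a)+\gamma$, then $H$ has a matching covering all but at most $\eta n$ vertices.*

*Proof.* Let $\zeta=\eta/5$ and $\varepsilon\ll\zeta,\gamma,1/k$. The weak hypergraph regularity lemma [3] gives a partition $V_0,V_1,\dots,V_t$ with $1/\varepsilon\le t\le T(\varepsilon,k)$, $|V_0|\le\varepsilon n$ and $|V_1|=\dots=|V_t|=m$, in which all but $\varepsilon\binom tk$ of the $k$-tuples of clusters are $\varepsilon$-regular.

Let $R$ be the $k$-graph on $[t]$ formed by the regular tuples of density at least $2\varepsilon$. Let $H'$ consist of the edges of $H$ that have one vertex in each cluster of some $J\in R$. We use two standard consequences.

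(R1) If $J\in R$, then any sets $U_i\subseteq V_i$ ($i\in J$) of size at least $\varepsilon m$ span an edge with one vertex in each.

(R2) $e(H)-e(H')\le5\varepsilon n^k$.

Consider the nonempty compact convex set
$$K=\Big\{w\in[-1,k-1]^t:\ \sum_{i\in J}w_i\ge0\text{ for all }J\in R\Big\}.$$
Regard $w\in K$ as a function on $V$, equal to $w_i$ on $V_i$ and to $0$ on $V_0$. Apply Lemma 4 to $H$ with $A(w)=\{v:w(v)<0\}$. Define $x(w)\in\mathbb R^t$ by $x_i(w)=|V_i\setminus V(M(w))|$.

**Claim.** *For every $w\in K$ we have $w\cdot x(w)\ge-3\zeta n$.*

Suppose that this fails for $w$. By (ii), deleting a set $D$ of $O(1)$ vertices from $A(w)\setminus V(M(w))$ leaves an independent set. Put $u=\max\{w,0\}$ on $V(M(w))\cup D$, and $u=w$ elsewhere. Then $u\ge w$, and $u$ is negative on at most $an$ vertices. By (i), $w\le\varepsilon$ on $V(M(w))$, so
$$u(V)\le w\cdot x(w)+\varepsilon n+|D|<-2\zeta n.$$

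Since $u\ge-1$, more than $2\zeta n$ vertices have $u<0$. Let $B$ consist of $\lceil\zeta n\rceil$ vertices with the smallest values of $u$, and put $b=-\max_Bu>0$. Define $u'=\max\{u/b,-1\}$. Then $u'=-1$ on $B$, and $u'(e)\ge0$ for every edge $e$ of $H'$. Also $b\,u'(V)\le u(V)+|B|<0$.

The value of $u'$ at a uniform vertex therefore satisfies (1). So every $\ell$-subset of $B$ lies in at most $\sigma(a)n^r/r!$ edges of $H'$. This gives
$$e(H)-e(H')\ge\binom k\ell^{-1}\binom{|B|}{\ell}\frac{\gamma n^r}{r!}>5\varepsilon n^k,$$
contrary to (R2). The claim is proved.

Choose a finite set $F\subseteq K$ such that every point of $K$ is at $\ell_\infty$-distance less than $\rho$ from $F$. Let $\tilde x(w)$ be the average of the vectors $x(z)$, $z\in F$, with weights proportional to $\max\{0,\rho-\|w-z\|_\infty\}$. Then $\tilde x$ is continuous, and $\|\tilde x(w)-x(w)\|_1\le kt$ by (iii).

Let $P$ be the Euclidean nearest-point projection onto $K$. By Brouwer's theorem, the map $w\mapsto P(w-\tilde x(w))$ has a fixed point $w^*\in K$. The characterisation of the projection gives $(w-w^*)\cdot\tilde x(w^*)\ge0$ for all $w\in K$. Put $x=x(w^*)$. By the claim,
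$$w\cdot x\ge w^*\cdot x-2k^2t\ge-4\zeta n\qquad\text{for all }w\in K. \tag{2}$$

If $y\in[0,1]^t$ is a fractional vertex cover of $R$, then $ky-\mathbf 1\in K$. So (2) gives $k\,y\cdot x\ge\sum_ix_i-4\zeta n$. By linear programming duality, there are numbers $z_J\ge0$ ($J\in R$) with
$$\sum_{J\ni i}z_J\le x_i\quad(i\in[t]),\qquad k\sum_Jz_J\ge\sum_ix_i-4\zeta n.$$
Decrease them to nonnegative integers satisfying $\sum_{J\ni i}z_J\le\max\{0,x_i-\varepsilon m\}$ for all $i$. This can be done while lowering their sum by at most $\varepsilon n+t^k$.

By (R1), we can now extend $M(w^*)$ greedily by $z_J$ edges across each $J\in R$. At most $4\zeta n+k(\varepsilon n+t^k)+|V_0|\le\eta n$ vertices remain uncovered. ∎

## 4. Absorption and the proof of Theorem 1

We first show that no divisibility obstruction does better than the zero-sum and parity barriers.

**Lemma 6.** *Let $\alpha(H)\le an$. Let $f$ be a map from $V$ to an abelian group $G$ whose nonempty fibres all have size at least $k$. Suppose that $f(e)=0$ for every edge $e$, but $f(S)\neq0$ for some $k$-set $S$. Then $\bar\delta(H)\le\max\{\theta,\pi(a)\}$.*

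*Proof.* Let $X$ be the value of $f$ at a uniform vertex, and let $A$ be its support. Then
$$\bar\delta(H)\le\Pr[\Sigma_r=-s]\qquad\text{for every }s\in\ell A. \tag{3}$$
If $|A|=1$, then $H$ has no edges. Otherwise $|\ell A|\ge2$, so $\bar\delta(H)\le1/2$. We may therefore assume $a<1/2$.

If $kg\neq0$, then $f^{-1}(g)$ is independent, so $\Pr[X=g]\le a$. Thus if $kg\ne0$ for all $g\in A$, then (3) gives $\bar\delta(H)\le a\le\pi(a)$.

Otherwise, subtract from $f$ an element $g_0\in A$ with $kg_0=0$. This preserves the hypotheses. So we may assume that $0\in A$, and also that $A$ generates $G$.

Suppose that $kg=0$ for some nonzero $g\in A$. Then the finitely generated abelian group $G$ has an element of prime order $q\mid k$. By the structure theorem, $G$ maps onto $\mathbb Z_q$. The image of $X$ is nonconstant, since its support contains $0$ and generates $\mathbb Z_q$. Now (3) gives $\bar\delta(H)\le\theta$.

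In the remaining case, $b:=\max_{g\ne0}\Pr[X=g]$ is at most $a$, and $\Pr[X=0]\le1-b$. Choose a nonzero $s\in\ell A$ and put $P_j=\Pr[\Sigma_j=-s]$. Then $P_0=0$, and conditioning on $\Sigma_j$ gives
$$P_{j+1}\le(1-b)P_j+b(1-P_j).$$
Since $b\le1/2$, induction gives $P_r\le\frac12(1-(1-2b)^r)\le\pi(a)$. ∎

**Proposition 7.** *For all $a,\gamma,\xi>0$ there is $\eta>0$ such that the following holds for large $n$. Suppose that $\alpha(H)\le an$ and $\bar\delta(H)\ge\max\{\theta,\pi(a)\}+\gamma$. Then there is a set $Z$ of at most $\xi n$ vertices such that $H[Z\cup U]$ has a perfect matching whenever $U\subseteq V\setminus Z$, $|U|\le\eta n$ and $k$ divides $|U|$.*

*Proof.* Choose constants with
$$1/n\ll\eta\ll\lambda\ll\mu\ll\beta\ll1/D\ll\varepsilon\ll a,\gamma,\xi,1/k,$$
where $D$ is an integer.

**Step 1: a partition.** Call distinct vertices $u,v$ *close* if $u,v\in N(T)$ for at least $\beta^2\binom n{k-1}$ sets $T$. Choose $(k-1)$-sets $T_1,\dots,T_D$ independently and uniformly. Call an ordered pair of distinct vertices *bad* if they lie in a common $N(T_i)$ but are not close.

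The expected number of bad pairs is at most $D\beta^2n^2$. The expected number of vertices outside $\bigcup_iN(T_i)$ is at most $(1-\gamma/2)^Dn\le\varepsilon n/9$. By Markov's inequality, we can fix a choice for which these numbers are at most $3D\beta^2n^2$ and $\varepsilon n/3$.

Put into $V_0$ the vertices outside $\bigcup_iN(T_i)$, and the at most $3D\beta n$ vertices $u$ that lie in more than $\beta n$ bad pairs $(u,v)$. Classify the other vertices by the first $N(T_i)$ containing them, and move every class smaller than $\varepsilon n/(3D)$ into $V_0$. We obtain a partition $V_0,V_1,\dots,V_d$ with
$$d\le D,\qquad |V_0|\le\varepsilon n,\qquad |V_i|\ge\varepsilon n/(3D)\quad(i\ge1).$$

A *connector* for $u,v$ is a $(2k-1)$-set $C$ avoiding $u,v$ such that both $H[C+u]$ and $H[C+v]$ have perfect matchings. Let $u,v\in V_i$ be distinct, with $i\ge1$. At least $\varepsilon n/(4D)$ vertices $y$ are close to both. For each such $y$, choose disjoint $(k-1)$-sets $T,T'$ avoiding $u,v$, with $u,y\in N(T)$ and $v,y\in N(T')$. Then $T\cup T'\cup\{y\}$ is a connector. Counting these choices shows that $u,v$ have at least $\beta^5n^{2k-1}$ connectors.

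**Step 2: the lattice.** The *type* of a set $S\subseteq V\setminus V_0$ is the vector $(|S\cap V_i|)_{i\in[d]}$. Let $I$ be the set of types that are shared by at least $\mu n$ pairwise disjoint edges, and let $L\le\mathbb Z^d$ be the group generated by $I$. We claim that the type of every $k$-set lies in $L$.

Delete $V_0$, and for each type outside $I$ delete the vertices of a maximal matching of edges of that type. The second operation deletes at most $kD^k\mu n$ vertices. So the remaining set $W$ has at least $(1-2\varepsilon)n$ vertices, including at least $k$ from each $V_i$ with $i\ge1$. Every edge of $H[W]$ has its type in $I$.

Map $W\cap V_i$ to the image of the $i$th unit vector in $\mathbb Z^d/L$. If the claim fails, then Lemma 6 applies to $H[W]$ and gives
$$\bar\delta(H)-2r\varepsilon\le\max\{\theta,\ \pi(a/(1-2\varepsilon))\}.$$
This contradicts the choice of $\varepsilon$, and proves the claim.

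It follows that the type $\mathbf s$ of any $k$-set satisfies an identity
$$\mathbf s+\mathbf v_1+\dots+\mathbf v_j=\mathbf v'_0+\dots+\mathbf v'_j,\qquad \mathbf v_i,\mathbf v_i'\in I. \tag{4}$$
There are finitely many possibilities for $(d,I,\mathbf s)$. So we may take $j<c$, where $c$ depends only on $k$ and $D$.

**Step 3: absorbers.** Greedily choose vertex-disjoint matchings $M_1,M_2$, each with $\lceil\lambda n\rceil$ edges of every type in $I$. For each $x\in V(M_1)$, choose a uniform $(2k-1)$-set $C_x\subseteq V$, independently. Say that $e\in M_1$ *absorbs* a $k$-set $S$ disjoint from $e$ if there is a bijection $\phi:e\to S$ such that $C_x$ is a connector for $x,\phi(x)$ for every $x\in e$.

Fix a set $S$ with type in $I$. Each edge of $M_1$ of that type and disjoint from $S$ absorbs $S$ with probability at least $\beta^{5k}$, and these events are independent. By Chernoff's bound and a union bound, with probability $1-o(1)$ every such $S$ is absorbed by at least $\beta^{5k}\lambda n/2$ edges.

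The expected number of vertices $x$ for which $C_x$ meets $V(M_1\cup M_2)$ or another $C_y$ is $O_{k,D}(\lambda^2n)$. So we can fix an outcome in which, in addition, there are at most $\beta^{5k}\lambda n/4$ such vertices. Discard from $M_1$ the edges containing such a vertex, and the edges that absorb no set. Every $k$-set with type in $I$ is still absorbed by at least $\beta^{5k}\lambda n/4\ge c\eta n$ edges.

For each remaining $e\in M_1$, put $Z_e=e\cup\bigcup_{x\in e}C_x$. These sets are pairwise disjoint and avoid $V(M_2)$. Each $H[Z_e]$ has a perfect matching, formed inside the sets $C_x+x$. If $e$ absorbs $S$ and $S\cap Z_e=\emptyset$, then $H[Z_e\cup S]$ also has a perfect matching, formed from $e$ and the sets $C_x+\phi(x)$.

The set $Z'=V(M_2)\cup\bigcup_eZ_e$ has at most $\varepsilon n$ vertices. Since $\delta_1(H)\ge\gamma\binom{n-1}{k-1}$, we can greedily cover $V_0\setminus Z'$ by a matching $M_0$ in $H-Z'$ with at most $\varepsilon n$ edges. Put $Z=Z'\cup V(M_0)$. Then $V_0\subseteq Z$ and $|Z|\le\xi n$.

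Given $U$, split it into $k$-sets. By (4), we can add at most $c\eta n$ edges of $M_2$ to $U$ and repartition the result into at most $c\eta n$ sets of size $k$ with types in $I$. Absorb these into distinct sets $Z_e$. Together with $M_0$, the rest of $M_2$, and perfect matchings of the unused sets $Z_e$, this gives a perfect matching of $H[Z\cup U]$. ∎

**Proof of Theorem 1.** The lower bound was proved in Section 2. For the upper bound, let $n\in k\mathbb N$ be large, and suppose that $\alpha(H)\le an$ and $\bar\delta(H)\ge\max\{\theta,\pi(a),\sigma(a)\}+\gamma$.

Choose $0<\xi<1/2$ so that $r\xi\le\gamma/3$ and $\sigma(a')\le\sigma(a)+\gamma/3$, where $a'=a/(1-\xi)$. Take $Z$ and $\eta$ from Proposition 7. The case $U=\emptyset$ shows that $k$ divides $|Z|$. We have
$$\alpha(H-Z)\le a'(n-|Z|),\qquad \bar\delta(H-Z)\ge\sigma(a')+\gamma/3.$$
By Proposition 5, $H-Z$ has a matching whose uncovered set $U$ has at most $\eta n$ vertices. Since $k$ divides $|U|$, a perfect matching of $H[Z\cup U]$ completes it. ∎

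## 5. Proof of Corollary 2

**Lemma 8.** *We have $\theta\ge1/p$, with equality if $\ell\ge p-1$ or $\ell\ge(k-1)/2$.*

*Proof.* The uniform distribution on $\mathbb Z_p$ gives the lower bound. For any $q$ and $X$, the minimum in the definition of $\theta$ is at most $1/|\ell A|$. The Cauchy–Davenport theorem gives
$$|\ell A|\ge\min\{q,\ \ell(|A|-1)+1\}.$$
This is at least $p$ if $\ell\ge p-1$.

If $(k-1)/2\le\ell<p-1$, then $k=p=q$, and the same bound suffices when $|A|\ge3$. When $|A|=2$, a sum of $k$ elements of $A$ vanishes only if they are all equal. So the minimum is $0$ if $\ell\ge2$. If $\ell=1$, then $k=3$, and the minimum is $\min_{g\in A}\Pr[X=g]^2\le1/4$. ∎

If $X$ satisfies (1), then $X^+=\max\{X,0\}$ has mean at most $a$, and $X+1$ is nonnegative with mean at most $1$. Markov's inequality gives
$$\sigma(a)\le\min\{ra/\ell,\ r/k\}. \tag{5}$$

**Part (b).** This follows from Theorem 1, Lemma 8, (5), and the bound $\pi(a)\le ra$.

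**Part (d).** If $p=2$, use Lemma 8. Otherwise let $X\in\mathbb Z_p$ equal each of $\pm1$ with probability $1/(2r)$, and equal $0$ otherwise. Then $\Sigma_r$ equals each of $\pm1$ with probability at least $\frac12(1-1/r)^{r-1}\ge1/(2e)$. It equals $0$ with probability at least $(1-1/r)^r\ge1/4$. So $\theta\ge1/(2e)$.

**Part (a).** Lemma 8 gives $\theta=1/p$, because a composite $k$ has $p=2$ or $k\ge3p$. It remains to show that $\sigma(a)\le\pi(a)$. If $\ell\ge k/2$, then (5) gives $\sigma(a)\le\min\{a,1/2\}\le\pi(a)$.

Now let $k/3<\ell<k/2$, so that $k\ge5$. Here, and only here, we use the sharp form of Feige's inequality [4, 14]: *if $Y_1,\dots,Y_r$ are independent, nonnegative and have means at most $1$, and $\lambda\ge r+1$, then*
$$\Pr\Big[\sum_iY_i\ge\lambda\Big]\le1-(1-1/\lambda)^r.$$
Apply it to $X^+/a$ with $\lambda=\ell/a$ if $a\le\ell/k$, and to $X+1$ with $\lambda=k$ otherwise. We obtain $\sigma(a)\le1-(1-b/\ell)^r$, where $b=\min\{a,\ell/k\}$. So it suffices to prove
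$$1+(1-2b)^r\le2(1-b/\ell)^r\qquad(0\le b\le\ell/k). \tag{6}$$

With $y=(1-b/\ell)^{-1}$, this reads $y^r+(2\ell-(2\ell-1)y)^r\le2$. The left side is convex in $y$ on the relevant interval, and equality holds at $b=0$. Thus we need only check $b=\ell/k$.

We have $r\le(2k-1)/3$, and $(1-1/k)^{k-1/2}$ increases with $k$. So the right side of (6) is at least $2(4/5)^3=1.024$. The left side is at most $1+3^{-4}$ if $r\ge4$. The only other case is $(k,\ell)=(5,2)$, where it equals $1+5^{-3}$. This proves (6).

**Part (c).** Here $\theta=1/3$ by Lemma 8, and $\pi(a)=2a(1-a)$ for $a\le1/2$. Put $\psi(a)=b-b^2/4$, where $b=\min\{a,2/3\}$. Let $X$ equal $-1$ with probability $b$, equal $2$ with probability just below $b/2$, and equal $0$ otherwise. This shows that $\sigma(a)\ge\psi(a)$. The stated formula is $\max\{1/3,\pi(a),\psi(a)\}$, so it remains to prove $\sigma\le\max\{\pi,\psi\}$.

Let $X$ satisfy (1). By truncation we may assume $X\le2$. For $u\in(0,1)$, consider the map
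$$x\mapsto\tfrac12(\lfloor x+u\rfloor+\lceil x-u\rceil).$$
It is monotone, fixes the integers, and preserves the relation $x+x'\ge1$. Its average over $u$ is $x$. By choosing $u$ suitably, we may therefore assume $X\in\{-1,-\frac12,0,\frac12,1,\frac32,2\}$.

Put $c=\Pr[X<0]\le a$, and
$$x=\Pr[X\ge\tfrac12],\quad y=\Pr[X\ge1],\quad z_0=\Pr[X=2],\quad \Delta=\Pr[X=-\tfrac12],\quad\Gamma=\Pr[X=\tfrac32].$$
The condition on the mean says that $x+y+2z_0+\Delta+\Gamma<2c$. With $z=z_0+\min\{\Delta,\Gamma\}$, we obtain
$$0\le z\le y\le x\le\min\{2c,1-c\},\qquad x+y+2z\le2c.$$
Since $\Delta\le c$ and $\Gamma\le y\le c$,
$$\Pr[\Sigma_2\ge1]=x^2+2(1-c-x)y+2cz_0+2\Delta\Gamma\le F:=x^2+2(1-c-x)y+2cz.$$
We show that $F\le\max\{\pi(c),\psi(c)\}$. If $x\le c/2$, then also $x\le1/3$, and $F\le2x-x^2\le\psi(c)$. So assume $x>c/2$, which forces $c<2/3$.

*Case 1: $2(1-x)\le3c$.* Then
$$F=x^2+\tfrac23(1-x)(y+2z)+\tfrac23(y-z)\big(2(1-x)-3c\big)\le x^2+\tfrac23(1-x)(2c-x).$$
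The last expression is convex in $x$, so we check the endpoints of its range.

* At $x=c/2$ it equals $\psi(c)$.
* If $c\le1/3$, then at $x=2c$ it equals $4c^2\le\pi(c)$.
* If $c\ge1/3$, then at $x=1-c$ it equals $1-\frac83c+3c^2$. For $c\le1/2$ this is at most $4/9\le\pi(c)$. For $c\ge1/2$ it equals $\psi(c)+\frac1{12}(3c-2)(13c-6)\le\psi(c)$.

*Case 2: $2(1-x)>3c$.* Then $c<1/2$, and
$$F\le x^2+2(1-c-x)y+c(2c-x-y).$$
This bound increases with $y$, and $y\le\min\{x,2c-x\}$. If $x\le c$, we get $F\le2(1-2c)x-x^2+2c^2\le2c(1-c)$.

If $x\ge c$, we get $F\le x^2+2(1-c-x)(2c-x)$, which is convex in $x$. At $x=c$ it equals $2c-3c^2$, and at $x=\min\{2c,1-c\}$ it equals $x^2$. Both values are at most $2c(1-c)=\pi(c)$. ∎

## 6. Proof of Theorem 3

Sharpness was proved in Section 2. For the upper bound we use Han's structure theorem. The statement below combines [5, Lemma 2.5 and Theorem 2.8] with [11, Lemmas 6.4 and 6.9]; see also [6, Lemma 2.3 and Theorem 2.4]. Let $L^d_{\max}$ be the group of vectors in $\mathbb Z^d$ whose coordinate sum is divisible by $k$, and let $\mathbf u_i$ be the unit vectors.

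**Theorem 9 ([5, 11]).** *For $k\ge3$ there is $\gamma>0$ such that the following holds for large $n\in k\mathbb N$. Suppose that $\delta_{k-1}(H)\ge(1/k-\gamma)n$ and $\alpha(H)\le0.6n$. Then there are a partition $W_1,\dots,W_d$ of $V$ into $d\le k$ parts of size at least $n/(2k)$, and a subgroup $L\le L^d_{\max}$ of index $d$, such that:*

* *$\mathbf u_i-\mathbf u_j\notin L$ whenever $i\ne j$;*
* *if some matching $M$ satisfies $(|W_i\setminus V(M)|)_{i\in[d]}\in L$, then $H$ has a perfect matching.*

Suppose that $H$ satisfies the hypothesis of Theorem 3 but has no perfect matching. Write $\delta=\delta_{k-1}(H)$ and $\alpha=\alpha(H)$. A $(k-1)$-subset of a maximum independent set has degree at most $n-\alpha$. Hence $\alpha-k+3\le n-\alpha$, and Theorem 9 applies.

Put $G=L^d_{\max}/L$ and $c=k\mathbf u_1+L$. For $v\in W_i$, put $f(v)=\mathbf u_i-\mathbf u_1+L$. For a set $S$ of size divisible by $k$, define its *residue* by
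$$\operatorname{res}(S)=f(S)+(|S|/k)c.$$
This is the image of $(|S\cap W_i|)_{i\in[d]}$ in $G$. The $d$ values of $f$ are distinct, so $f$ is onto. Thus the triple $(G,f,c)$ has the following properties.

(P1) $|G|\le k$, and $V_g:=f^{-1}(g)$ has size at least $n/(2k)$ for every $g\in G$.

(P2) No matching has residues summing to $\operatorname{res}(V)$.

Among all triples consisting of an abelian group $G$, a map $f:V\to G$ and an element $c\in G$ with these properties, choose one with $d:=|G|$ least. By (P2), $d\ge2$. Call an edge *irregular* if its residue is nonzero.

**Step 1: a bounded set meets all irregular edges.** Suppose that $k^2$ disjoint edges have the same residue $g\neq0$. By minimality, (P2) fails in $G/\langle g\rangle$. So some matching $M$ has total residue in $\operatorname{res}(V)+\langle g\rangle$.

We may assume $|M|<k$, since any $k$ elements of $G$ have a nonempty zero-sum subsequence. Then at least $k$ of the $k^2$ edges avoid $M$, and adding a suitable number of them contradicts (P2).

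Therefore the vertex set $Z$ of a maximal matching of irregular edges has size at most $k^4$. Every irregular edge meets $Z$.

**Step 2: degree bounds.** For $g\in G$, put $g^*=-c-(k-1)g$. Every $k$-subset of $V_g$ has residue $kg+c=g-g^*$.

Consider a $(k-1)$-set $S$ disjoint from $Z$ that consists of $k-2$ vertices of $V_g$ and one further vertex of $V_{g^*}$. For $v\notin S$ we have $\operatorname{res}(S+v)=f(v)-g$. Hence $N(S)\setminus V_g\subseteq Z$. By the pigeonhole principle, there is a set $Z_g\subseteq Z\setminus V_g$ such that $N(S)\setminus V_g=Z_g$ for $\Omega(n)$ pairwise disjoint such sets $S$. In particular,
$$\delta\le|V_g|+|Z_g|-\begin{cases}k-1,&g^*=g,\\ k-2,&g^*\ne g.\end{cases} \tag{7}$$
Moreover, for each $z\in Z_g$ there is an edge through $z$, of residue $f(z)-g\ne0$, whose other vertices avoid $Z$ and any prescribed set of $O(1)$ vertices. We call this a *fresh $(z,g)$-edge*. Whenever we add one to a collection of edges, we choose its other vertices to avoid all edges already in the collection.

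**Step 3: $d$ is a prime, and $d\le p$.** By (7), every $V_g$ has size at least $\delta-k^4\ge n/p-O(1)$. So $d\le p$.

If $d$ is composite, then $d<p$, so $d$ is coprime to $k$. Take a proper nontrivial subgroup $G'$, and choose $g$ with $kg+c\notin G'$. Every $k$-subset of $f^{-1}(g+G')$ has nonzero residue, so $f^{-1}(g+G')\setminus Z$ is independent. This gives $\alpha\ge2\delta-3k^4$, contradicting $\alpha\le\delta+k-3$. Thus $G=\mathbb Z_d$ with $d$ prime.

**Step 4: systems of irregular edges.** A *system* is a collection of families of irregular edges in which edges from different families are disjoint. Its *weight* is the sum, over the families, of the number of distinct residues in the family.

Choosing at most one edge from each family gives a matching. By the Cauchy–Davenport theorem, a system of weight $m$ yields at least $\min\{d,m+1\}$ total residues in this way. So (P2) implies that
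$$\text{every system has weight at most }d-2. \tag{8}$$
For each $z\in Z$, form a family containing a fresh $(z,g)$-edge for every $g$ with $z\in Z_g$. Applying (8) to this system gives $\sum_g|Z_g|\le d-2$.

Let $B=\{g:g^*\ne g\}$. If $B$ is empty, then $kg+c=0$ for all $g$. So $d\mid k$, and hence $d=p$. Summing (7) over $g$ then gives
$$p\delta\le n+(p-2)-p(k-1),$$
contradicting $\delta\ge n/p-k+2$.

So the affine function $g\mapsto kg+c$ is not identically zero, and therefore $|B|\ge d-1$. We also note that
$$\text{each }h\in B\text{ equals }g^*\text{ for at most one }g. \tag{9}$$
Indeed, the map $g\mapsto g^*$ is bijective or constant. If it is constant, its value is a fixed point and so lies outside $B$.

**Step 5: independent classes.** Let $B_1$ be the set of $g\in B$ for which $V_g$ is independent, and let $B_0=B\setminus B_1$. We claim that $|Z_g|\ge2$ for every $g\in B_1$.

By (7) and the degree hypothesis, $|V_g|+|Z_g|\ge\alpha+1$. So if the claim fails for $g$, then $|V_g|=\alpha$ and $Z_g=\{z\}$ for some $z$.

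For each $h\notin\{g,g^*\}$, pick $v_h\in V_h\setminus Z$. The set $V_g+v_h$ contains an edge. This edge must contain $v_h$, so its residue is $h-g^*\ne0$. These $d-2$ edges have distinct residues and avoid $z$. Take them as one family, and a fresh $(z,g)$-edge as another. This system has weight $d-1$, contradicting (8).

**Step 6: the final system.** For each $g\in B_0$, fix an edge $e_g\subseteq V_g$. Its residue is $g-g^*\neq0$. For each $h\in B_1$, choose $z_h\in Z_h$, if possible with $f(z_h)^*\ne h$.

For $g\in G$, put $T_g=\{h\in B_1:z_h\in V_g\}$. We build families for each $g$ in turn. The vertices of fresh edges outside $Z$ are chosen to avoid all the edges $e_{g'}$ and all earlier fresh edges.

* Suppose $g^*\notin T_g$. Form a single family consisting of a fresh $(z_h,h)$-edge for each $h\in T_g$, together with $e_g$ if $g\in B_0$. The residues $g-h$ and $g-g^*$ are distinct. So this family has weight $|T_g|+1$ if $g\in B_0$, and weight $|T_g|$ otherwise.

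* Suppose $h:=g^*\in T_g$. Then $f(z_h)^*=h$. By the choice of $z_h$, every $z\in Z_h$ has $f(z)^*=h$, so $Z_h\subseteq V_g$ by (9). By Step 5, there is a vertex $z'\in Z_h\setminus\{z_h\}$. Take fresh edges for the $|T_g|+1$ distinct pairs $(z',h)$ and $(z_j,j)$, $j\in T_g$. Group them into families according to their vertex in $Z$. The residues within each family are distinct, so these families have total weight $|T_g|+1$.

Apart from the freshly chosen vertices, the edges used for $g$ lie inside $V_g$. So all these families together form a system. Its weight is at least
$$|B_0|+\sum_g|T_g|=|B_0|+|B_1|\ge d-1.$$
This contradicts (8), and completes the proof. ∎
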